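# Bounded-weight phase-space simulation of multimode cat states and their parity

Claude

*Autonomous unpublished manuscript*

## Abstract

Positive-$P$ simulations of dissipatively coupled resonator arrays reach tens of sites, but they diverge at strong two-photon loss and miss the parity that distinguishes a cat state from a mixture. We construct stochastic gauges for these arrays in which every trajectory and every weight obeys an explicit bound, at all loss rates and all times. Throughout the Zeno regime and the crossover out of it, the global parity, Wigner fringes and cat-state fidelity can then be estimated at a cost polynomial in the number of sites $N$, the photon number per site $n$, the evolution time and the inverse additive error. In the Zeno limit, our bound on the parity variance grows as $\sqrt{nN}$, whereas the standard estimator has variance of order $e^{2nN}$ on the target state. For normally ordered correlations, we give a sampler that has no time-step error and whose cost is independent of $N$ at every coupling strength.

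## I. Introduction

Two-photon drive and two-photon loss confine an oscillator to the span of two coherent states, and so stabilize a qubit with strongly biased noise [1]. Zapletal, Nunnenkamp and Brunelli showed that non-local dissipation extends this mechanism to a cat state shared by a whole array [2]. The even cat is prepared from the vacuum in the Zeno regime, where all normal modes but one are rapidly damped. The success of the preparation is measured by the global photon-number parity.

Shi *et al.* [3] simulated such arrays with the positive-$P$ method [4] and obtained low-order correlations for 21 and 41 sites. They met two obstacles. At large two-photon loss the trajectories diverged. At smaller loss the global parity decayed spuriously, even for one site. Drift gauges [5] helped a single mode in part of the parameter space but did not help the array, and the authors left open the construction of gauges that account for correlations between modes.

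Other approaches do not supply a cost guarantee for this problem. Stochastic wave functions for interacting bosons have error bounds that grow exponentially [6]. Matrix phase-space representations build parity into the basis and greatly reduce the sampling error in Gaussian boson sampling [7]. Gauges can also be learned by neural networks [8]. Variational multi-Gaussian methods have followed the parity of Kerr lattices with up to 196 modes, with the accuracy assessed from convergence and residuals [9, 10]. Polynomial guarantees for frame-based Monte Carlo are known for qubits above a noise threshold [11].

In this work, we construct multimode gauges and prove bounds on their cost. The model is the ring of Refs. [2, 3],

$$
\dot{\hat\rho}=\mathcal L\hat\rho=-i[\hat H,\hat\rho]+\sum_{j=1}^N\Big(\kappa_1\mathcal D[\hat a_j]+\kappa_2\mathcal D[\hat a_j^2]+\gamma\mathcal D[\hat a_j-e^{i\phi}\hat a_{j+1}]\Big)\hat\rho, \tag{1}
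$$

where $\hat H=\epsilon\sum_j(e^{-2ij\phi}\hat a_j^{\dagger2}+\text{h.c.})$ and $\mathcal D[\hat O]\hat\rho=\hat O\hat\rho\hat O^\dagger-\frac12\{\hat O^\dagger\hat O,\hat\rho\}$. We take $\epsilon,\kappa_2>0$ and $\kappa_1,\gamma\ge0$. As in those works, $\phi$ is an allowed quasimomentum, so $e^{iN\phi}=1$.

Our main result, Eq. (11), bounds the trace norm of every sample of the full density matrix. The bound is polynomial whenever $\epsilon N^2/\gamma$ stays bounded, and it needs no single-photon loss. We complement it with a stable integrator and an exact sampler for correlation functions. All results are analytical, and the proofs are given in Sec. IV.

## II. Results

### A. Positive-$P$ dynamics on a real cube

Set $g=2\epsilon$ and $n=g/\kappa_2$, and write the positive-$P$ variables as

$$
\alpha_j=\sqrt n\,e^{-i(j\phi+\pi/4)}x_j,\qquad \beta_j=\sqrt n\,e^{i(j\phi+\pi/4)}y_j .
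$$

Let $(Lx)_j=\gamma(2x_j-x_{j+1}-x_{j-1})$ and $M=\kappa_1+L$. The eigenvalues of $L$ are the normal-mode damping rates $\gamma_q=4\gamma\sin^2(\pi q/N)$, with $q=0,\dots,N-1$. The Itô equations of Ref. [3] become

$$
\begin{aligned}
dx_j&=\big[g(1-x_j^2)y_j-\tfrac12(Mx)_j\big]dt+\sqrt{\kappa_2(1-x_j^2)}\,dW_j,\\
dy_j&=\big[g(1-y_j^2)x_j-\tfrac12(My)_j\big]dt+\sqrt{\kappa_2(1-y_j^2)}\,d\tilde W_j .
\end{aligned}\tag{2}
$$

We denote their generator by $\mathcal G$ and write $z=(x,y)$, with components $z_\mu$. For real $x$, let $|x\rangle$ be the normalized coherent state with amplitudes $\alpha_j$. The kernel and its trace norm are

$$
\hat\Lambda(z)=\frac{|x\rangle\langle y|}{\langle y|x\rangle},\qquad \|\hat\Lambda(z)\|_1=e^{n|x-y|^2/2}. \tag{3}
$$

**Result 1.** *For every $z_0$ in the cube $\mathcal C=[-1,1]^{2N}$, Eq. (2) has a solution that starts at $z_0$ and never leaves $\mathcal C$. Every such solution satisfies $\mathbb E\,\hat\Lambda(z_t)=e^{t\mathcal L}\hat\Lambda(z_0)$ for all $t$, with no boundary terms.*

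For one oscillator this bounded manifold is due to Wolinsky and Carmichael [12]; see also Ref. [13]. Similar equations describe coherent Ising machines [14]. Result 1 is a rigorous lattice form of that observation and serves as our starting point.

The vacuum is $z_0=0$, so the divergent trajectories of Ref. [3] cannot be samples of the confined solution. Their likely origin is that a finite step can cross a face of the cube, beyond which the noise is imaginary.

Confinement does not solve the parity problem. The estimator of the parity $\hat\Pi=\exp(i\pi\sum_j\hat a_j^\dagger\hat a_j)$ is $e^{-2n\,x\cdot y}$. Let $\mathbf 1=(1,\dots,1)$. The even cat, proportional to $|\mathbf 1\rangle+|-\mathbf 1\rangle$, has a unique distribution on $\mathcal C$, supported on four corners. The two corners with $x=-y$ have total probability $1/(1+e^{2nN})$, and the estimator equals $e^{2nN}$ there. Hence

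$$
\operatorname{Var}\big(e^{-2n\,x\cdot y}\big)=4\sinh^2(nN). \tag{4}
$$

At the value $n=10$ used in Ref. [3], these corners have probability $2\times10^{-9}$ even for one site. An ensemble of $10^6$ samples almost always misses them and returns a parity near zero.

### B. Parity of single-mode cat states

Fix a final time $t$. Let $s$ be the running time and $\tau=t-s$. We call a smooth function $h(s,z)>0$ *admissible* if

$$
V\equiv\frac{(\partial_s+\mathcal G)h}{h}\le0\quad\text{on }[0,t]\times\mathcal C. \tag{5}
$$

We add $\kappa_2(1-z_\mu^2)\,\partial_\mu\ln h$ to the drift of each $z_\mu$, and assign to a trajectory the operator

$$
\hat R=\langle y_0|x_0\rangle\,\frac{h(0,z_0)}{h(t,z_t)}\,\exp\Big(\int_0^tV(s,z_s)\,ds\Big)\,\hat\Lambda(z_t). \tag{6}
$$

The modified trajectories also stay in $\mathcal C$, and

$$
\mathbb E\,\hat R=e^{t\mathcal L}\big(|x_0\rangle\langle y_0|\big). \tag{7}
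$$

This is a real drift gauge of the Doob-transform type. Its weight contains no stochastic integral, and the exponential in Eq. (6) is at most one. The use of differential inequalities to design such samplers comes from rare-event simulation [15]. The task is to find an admissible $h$ that dominates the observable at the final time and is small at the initial point.

All bounds below hold for every $z_0\in\mathcal C$. They therefore cover both the vacuum and the decay of a prepared cat, which is a combination of four dyads $|x_0\rangle\langle y_0|$.

**Result 2.** *Suppose that $N=1$ or $\gamma=0$. For any constant $h_0\ge0$, the function $h=e^{-2n\,x\cdot y}+h_0+\kappa_1\tau/e$ is admissible, and every sample obeys*

$$
0\le\operatorname{Tr}(\hat\Pi\hat R)\le Z=1+h_0+\kappa_1t/e. \tag{8}
$$

The bound is independent of the size of the cat. For $h_0=0$, $\kappa_1=10^{-3}\epsilon$ and $\epsilon t\le5$, all samples lie in $[0,1.002]$, whatever the value of $\kappa_2$. This includes the examples of both single-mode failure regimes in Ref. [3].

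### C. Bounded weights in multimode systems

In the coupled array, we build the gauge from a spatially smoothed distance between the ket and bra amplitudes,

$$
X=\tfrac n2\,\delta^TK(\tau)\,\delta,\qquad\delta=x-y. \tag{9}
$$

For global observables, $K(\tau)$ is an average of heat kernels on the ring, with $K(0)=I$. Thus $e^X$ equals the trace norm (3) at the final time. The cost is governed by an effective number of slow modes,

$$
m=\sum_{q=0}^{N-1}\frac{8g}{8g+\gamma_q},\qquad 1\le m\le N. \tag{10}
$$

**Result 3.** *For each of the following bounds there is an explicit admissible gauge, given in Sec. IV C, in which every sample obeys it.*

*(a) If $\gamma>0$ or $N=1$, then*

$$
\|\hat R\|_1\le Z=(1+mgt)\,(1+2nN)^{m/2}\exp\Big(1+\frac m4+\frac{4gm}{\gamma_1}\Big), \tag{11}
$$

*where the term containing $\gamma_1$ is omitted for $N=1$.*

*(b) For every $\gamma\ge0$, $\ \|\hat R\|_1\le Z=\exp[m(gt+\tfrac14)]$.*

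*(c) For every $\gamma\ge0$ and every set $S$ of sites, the reduction $\hat R_S$ of $\hat R$ to $S$ obeys $\|\hat R_S\|_1\le Z=e^{g|S|t}$.*

It follows that $Z^2/\eta^2$ trajectories give a standard error of at most $\eta$ for any observable of norm at most one, supported on $S$ in case (c). Examples are the cat-state fidelity, photon-count probabilities, and the displaced parities that define the Wigner function. Parity samples are nonnegative and have mean at most one. Their variance is therefore at most $Z$, and $Z/\eta^2$ trajectories suffice.

To see how Eq. (11) scales, put $\chi=\epsilon N^2/\gamma$. For $|q|\le N/2$ we have $\gamma_q\ge16\gamma q^2/N^2$, so

$$
m\le1+2\sum_{q\ge1}\frac{\chi}{\chi+q^2}\le1+\pi\sqrt\chi,\qquad \frac{4gm}{\gamma_1}\le\frac{m\chi}2. \tag{12}
$$

For any fixed upper bound on $\chi$, however large, $Z$ is polynomial in $nN$ and linear in $t$, uniformly in $\kappa_1$. This covers the Zeno regime $\gamma_1\gg\epsilon$. It also covers the crossover, where several normal modes are above threshold and the single-mode theory of Ref. [2] does not apply. In the Zeno limit,

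$$
Z\to e^{5/4}\,(1+2\epsilon t)\sqrt{1+2nN}, \tag{13}
$$

to be compared with the exponential in Eq. (4).

As an example, take the benchmark on which the global parity failed in Ref. [3], with $N=3$, $n=10$ and $\gamma=10\epsilon$. Here $m=39/23$, and Eq. (11) gives $Z<4\times10^3$ for $\epsilon t\le5$. An ensemble of $10^6$ trajectories then has a guaranteed standard error below $0.07$. For an even cat of this size, Eq. (4) gives a variance of about $10^{26}$.

Bounds (b) and (c) hold at every coupling and do not involve $n$. In particular, local parities and local Wigner functions require a number of trajectories that is independent of both $n$ and $N$.

### D. Stable time stepping

Let $F(s,z)$ be the drift including the gauge term, and let $\lambda=6g+\gamma+\kappa_1+\kappa_2$. For a step $\Delta$ that divides $t$, we update

$$
\tilde z=z+\Delta\,F(s,z),\qquad z'_\mu=\tilde z_\mu+\sqrt{\kappa_2\Delta}\,(\xi_\mu-\tilde z_\mu). \tag{14}
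$$

The $\xi_\mu=\pm1$ are independent signs with means $\tilde z_\mu$. The integral in Eq. (6) is replaced by its left Riemann sum.

**Result 4.** *Take a gauge from Result 3, or from Result 2 with $h_0=1$, and an observable of norm at most one that it covers. If $\lambda\Delta\le1$, the discrete trajectories stay in $\mathcal C$ and the samples obey the same bound $Z$. Their bias is at most $Z\,P\,\lambda t\sqrt{\lambda\Delta}$, where $P$ is a fixed polynomial in $n$, $N$ and $\ln Z$.*

For bounded $\chi$, Results 3(a) and 4 give a complete algorithm. It estimates $\langle\hat O\rangle$ to additive error $\eta\|\hat O\|$ with a number of operations polynomial in $N$, $n$, $\lambda t$ and $1/\eta$. The observable enters only through one evaluation of $\langle y|\hat O|x\rangle$ per trajectory.

### E. Spatial and quasimomentum correlations

For normally ordered moments, the time step can be removed altogether. Equation (2) is a two-layer stepping-stone model of population genetics [16], with $(1+z_\mu)/2$ as an allele frequency. Such models can be sampled by tracing ancestors backward in time [17], and cubic drifts can be encoded by majority votes [18].

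Consider a normally ordered product of $l$ operators. Put a particle in layer $x$ at site $j$ for each $\hat a_j$, and one in layer $y$ for each $\hat a_j^\dagger$. A location is a site together with a layer. Run the following process for a time $t$.

1. Each particle hops to each neighboring site in its layer at rate $\gamma/2$.
2. Each particle is removed at rate $\kappa_1/2$ and receives a fair random sign.
3. Each particle splits into three at rate $2g$. Two stay at its location, and the third is placed at the same site in the other layer.
4. Each pair of particles at the same location merges at rate $\kappa_2$.

Give each survivor at location $\mu$ an independent sign with mean $(z_0)_\mu$, and propagate the signs back. Particles that merged inherit the sign of the merged particle. A particle that split takes the majority sign of its three offspring. Let $\Xi=\pm1$ be the product of the signs of the $l$ original particles.

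**Result 5.** *For all parameters, $\mathbb E\,\Xi=\mathbb E\prod_{i=1}^l(z_t)_{\mu_i}$, where the $\mu_i$ are the starting locations. The expected number of events is*

$$
O\big(l\,(l+n)\,[1+(\epsilon+\gamma+\kappa_1)t]^2\big), \tag{15}
$$

*independently of $N$.*

Up to a known phase, $n^{l/2}\Xi$ is therefore an unbiased sample of the quantum moment. The moments that enter $g^{(1)}(j,j')$ and $g^{(2)}(j,j')$ can be sampled in arbitrarily long arrays, including at strong two-photon loss. Quasimomentum moments follow by drawing the $l$ sites uniformly and attaching the Fourier phases, which gives samples of modulus $(nN)^{l/2}$.

## III. Discussion

The two failures found in Ref. [3] have different remedies. The divergences are removed by keeping the trajectories in the real cube. The loss of parity is a rare-event problem that persists inside the cube, and it is removed by a gauge that couples the sites. To our knowledge, Results 3 and 4 give the first polynomial cost guarantee for the global parity of these arrays at finite coupling.

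The guarantee has limits. If $\gamma/\epsilon$ is held fixed as $N\to\infty$, then $m\propto N$ and our bounds for global observables are exponential. Some such growth is unavoidable when the whole state is sampled on $\mathcal C$. For $\gamma=\kappa_1=0$ the vacuum evolves toward a product of even cats. Since the distribution on $\mathcal C$ is unique, every weighted sampling of that state has mean trace norm at least $[2/(1+e^{-2n})]^N$. This argument does not apply to the parity alone, and we have not settled whether the parity has polynomial cost at every coupling.

The constants are worst-case values. For $N=21$, $n=10$, $\gamma=50\epsilon$ and $\epsilon t=5$, Eq. (11) gives about $e^{34}$. This is far below the $e^{420}$ of Eq. (4), but it is not a practical guarantee, and we have not measured the actual variance. Finally, Kerr terms and detunings move the dynamics off the real cube and are not covered.

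## IV. Methods

### A. Confinement, exactness and the parity gauge

Extend the coefficients of Eq. (2), with or without the gauge term, to $\mathbb R^{2N}$ by evaluating them at the nearest point of $\mathcal C$. They are bounded and continuous, so a weak solution exists [19, Sec. 5.3]. While $x_j>1$, its noise, nonlinear drift and gauge drift vanish. The remaining drift is nonpositive, because $(Mx)_j\ge0$ at points of $\mathcal C$ with $x_j=1$. Thus $x_j$ cannot increase during an excursion above 1, and no such excursion occurs. The other faces are treated in the same way.

We next specify $e^{t\mathcal L}$. Let $\hat Q$ be the sum of $\hat J^\dagger\hat J$ over the jump operators $\hat J$ of Eq. (1), rates included. It commutes with the total photon number $\hat{\mathcal N}$ and is at least $\kappa_2(\hat{\mathcal N}^2/N-\hat{\mathcal N})$. The quadratic $\hat H$ therefore has relative bound zero with respect to $\hat Q$. Hence $-i\hat H-\hat Q/2$ generates a contraction semigroup, and its domain contains the coherent states. Davies's construction [20] then gives a strongly continuous semigroup of trace-norm contractions, whose generator acts by Eq. (1) on dyads from this domain.

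The standard operator correspondences [3, 4] give $\mathcal L\hat\Lambda(z)=\mathcal G\hat\Lambda(z)$. This identity holds pointwise and involves no integration by parts. For bounded $\hat O$, the function

$$
\Phi(s,z)=\operatorname{Tr}\big[\hat O\,e^{(t-s)\mathcal L}\hat\Lambda(z)\big] \tag{16}
$$

is entire in $z$ and obeys $(\partial_s+\mathcal G)\Phi=0$. Its derivatives are bounded on the compact cube, so Itô's formula gives $\mathbb E\,\Phi(t,z_t)=\Phi(0,z_0)$. This proves Result 1. Taking $\hat O=1$ also shows that the semigroup preserves the trace, since the kernels span a dense set.

The Fock matrix elements of $\int\hat\Lambda\,d\nu$ are fixed nonzero multiples of the moments of $e^{-n\,x\cdot y}d\nu$. Polynomials are dense among continuous functions on $\mathcal C$. A state therefore has at most one representing measure $\nu$ on $\mathcal C$, even among complex measures.

Let $\mathcal G_h$ be the generator with the gauge drift, and put $w=\Phi/h$. The product rule gives

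$$
(\partial_s+\mathcal G_h+V)\,w=h^{-1}(\partial_s+\mathcal G)\Phi=0. \tag{17}
$$

Hence $w(s,z_s)\exp(\int_0^sV)$ is a martingale along the gauged trajectories, which proves Eq. (7).

For Result 2, apply $\mathcal G$ to $e^{-2n\,x\cdot y}$. The diffusion in $x_j$ contributes a factor $2\kappa_2n^2(1-x_j^2)y_j^2$, and the nonlinear drift contributes $-2gn(1-x_j^2)y_j^2$. These cancel, as do the corresponding terms for $y_j$, leaving

$$
\mathcal Ge^{-2n\,x\cdot y}=2n\,(x^TMy)\,e^{-2n\,x\cdot y}. \tag{18}
$$

When $L=0$ the right side is at most $\kappa_1/e$, because $ue^{-u}\le1/e$ for real $u$. So $h$ is admissible. Equation (8) follows from Eq. (6) and $\langle y_0|x_0\rangle e^{-2n\,x_0\cdot y_0}=e^{-n|x_0+y_0|^2/2}\le1$.

### B. An inequality for quadratic gauges

Let $K(\tau)$ be symmetric, with nonnegative entries and row sums at most one. Then $\|K\|\le1$. Define

$$
v=K\delta,\qquad A_j=2-x_j^2-y_j^2\in[0,2],\qquad \Gamma=\frac{gn}2\sum_jA_jv_j^2 .
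$$

For any smooth $f$, the chain rule reads

$$
(\partial_s+\mathcal G)f(X)=f'(X)\,(\partial_s+\mathcal G)X+f''(X)\,\Gamma. \tag{19}
$$

Write $\dot K=dK/d\tau$. Since $(1-x_j^2)y_j-(1-y_j^2)x_j=-(1+x_jy_j)\delta_j$, we find

$$
(\partial_s+\mathcal G)X+\Gamma=\frac g2\sum_jK_{jj}A_j+\frac{gn}2B-\frac n2\,\delta^T\big(\dot K+\tfrac12\{M,K\}\big)\delta, \tag{20}
$$

where $B=\sum_j[A_jv_j^2-2(1+x_jy_j)\delta_jv_j]$.

We bound $B$ by reducing it to pairs of sites. The Cauchy–Schwarz inequality gives $v_j^2\le\sum_iK_{ij}\delta_i^2$. Symmetrizing, we obtain $B\le\frac12\sum_{ij}K_{ij}T_{ij}$, with

$$
T_{ij}=A_j\delta_i^2+A_i\delta_j^2-2(2+x_iy_i+x_jy_j)\,\delta_i\delta_j .
$$

Put $\sigma=x+y$, so that $A_j=2-(\sigma_j^2+\delta_j^2)/2$ and $x_jy_j=(\sigma_j^2-\delta_j^2)/4$. Then

$$
T_{ij}=(\delta_i-\delta_j)^2\Big(2+\frac{\delta_i\delta_j}2\Big)-\frac12\Big[\sigma_j^2\delta_i^2+\sigma_i^2\delta_j^2+(\sigma_i^2+\sigma_j^2)\,\delta_i\delta_j\Big].
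$$

On the cube, $|\delta_j|\le2$ and $|\sigma_j|\le2$. If $\delta_i\delta_j\ge0$, the square bracket is nonnegative and $T_{ij}\le4(\delta_i-\delta_j)^2$. If $\delta_i\delta_j<0$, then

$$
T_{ij}\le2(\delta_i-\delta_j)^2+4|\delta_i\delta_j|\le3(\delta_i-\delta_j)^2 .
$$

Therefore $B\le2\sum_{ij}K_{ij}(\delta_i-\delta_j)^2=4\,\delta^T[\operatorname{diag}(K\mathbf 1)-K]\,\delta$, and

$$
(\partial_s+\mathcal G)X+\Gamma\le\frac g2\sum_jK_{jj}A_j-\frac n2\,\delta^T\Big(\dot K+\tfrac12\{M,K\}-4g[\operatorname{diag}(K\mathbf 1)-K]\Big)\delta. \tag{21}
$$

The term proportional to $n$ can now be controlled by solving a linear equation for $K$. We will also use the following consequence of $\|K\|\le1$:

$$
\langle y_0|x_0\rangle\,e^{X(0,z_0)}\le1. \tag{22}
$$

### C. Construction of the multimode gauges

*Part (c).* Let $K(0)$ be the diagonal projector onto $S$, and solve

$$
\dot K=-\tfrac12\{M,K\}+4g[\operatorname{diag}(K\mathbf 1)-K].
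$$

This equation preserves symmetry. It couples distinct entries of $K$ with nonnegative coefficients, so the entries stay nonnegative. The row sums obey $\dot K\mathbf 1=-(L/2+\kappa_1)K\mathbf 1$. They therefore stay in $[0,1]$ and total at most $|S|$, which implies $\operatorname{Tr}K\le|S|$.

By Eqs. (19) and (21), $h=\exp(X+g|S|\tau)$ is admissible. At the final time, $e^X$ is the trace norm of the reduction of $\hat\Lambda$ to $S$. Equations (6) and (22) give the bound.

*Part (b).* From here on, let $\dot K=-\frac12LK+4g(I-K)$ with $K(0)=I$, so that

$$
K(\tau)=e^{-\tau(4g+L/2)}+4g\int_0^\tau e^{-u(4g+L/2)}\,du. \tag{23}
$$

This is a weighted average of heat kernels. It is symmetric and circulant, with nonnegative entries, unit row sums and eigenvalues in $(0,1]$. Its trace is $m+r(\tau)$, where

$$
r(\tau)=\sum_q\frac{\gamma_q\,e^{-(4g+\gamma_q/2)\tau}}{8g+\gamma_q}\ge0,\qquad g\int_0^\infty r\,d\tau\le\sum_q\frac{2g}{8g+\gamma_q}=\frac m4 .
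$$

The matrix in parentheses in Eq. (21) is now $\frac12LK+\kappa_1K$. Let $\bar A$ be the mean of the $A_j$, let $p=m/2$, and let $D=\frac n4\delta^TLK\delta\ge0$. Dropping the nonpositive $\kappa_1$ term gives

$$
(\partial_s+\mathcal G)X+\Gamma\le g\,r+p\,g\bar A-D. \tag{24}
$$

The right side is at most $g(m+r)$. Hence $h=\exp[X+g\int_0^\tau(m+r)]$ is admissible, and Eqs. (3), (6) and (22) give the bound.

*Part (a).* To remove the exponential growth in time, we replace $e^X$ by a function that grows more slowly by a power of $X$. Put $b=4g/\gamma_1$, or $b=0$ if $N=1$, and let $Y=X-2bp$. For $X\ge0$ define $f$ by

$$
f'(X)=\int_0^1u^{p-1}e^{(1-u)Y}du,\qquad f(0)=f'(0). \tag{25}
$$

All higher derivatives of $f$ lie strictly between $0$ and $f'$. In particular $f'\le f$, and $\omega=1-f''/f'$ lies in $(0,1)$. Integration by parts gives $Y(f'-f'')=pf'-1$, that is,

$$
\omega Y=p-1/f'. \tag{26}
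$$

Write $\delta=\bar\delta\,\mathbf 1+\delta_\perp$, with $\delta_\perp$ orthogonal to $\mathbf 1$. Then $X=X_0+X_\perp$, where $X_0=nN\bar\delta^2/2$ and $X_\perp=\frac n2\delta_\perp^TK\delta_\perp$. The spectral gap gives $D\ge\gamma_1X_\perp/2$, so $2gX_\perp\le bD$.

Since $\bar\delta\,\mathbf 1=v-K\delta_\perp$, the triangle inequality with weights $A_j\le2$ gives

$$
\sqrt{g\bar AX_0}\le\sqrt\Gamma+\sqrt{gn\,|K\delta_\perp|^2}\le\sqrt\Gamma+\sqrt{2gX_\perp}\le\sqrt\Gamma+\sqrt{bD}.
$$

Also $g\bar AX_\perp\le bD$. Adding the two contributions and applying the Cauchy–Schwarz inequality, we obtain

$$
g\bar AX\le\big(\sqrt\Gamma+\sqrt{bD}\big)^2+bD\le(\omega\Gamma+D)\Big(\frac1\omega+2b\Big).
$$

By Eq. (26), $\omega Y\le p$, so $X=Y+2bp\ge Y(1+2b\omega)$. It follows that

$$
\omega\Gamma+D\ge\frac{g\bar A\,\omega X}{1+2b\omega}\ge g\bar A\,\omega Y=g\bar A\,\big(p-1/f'\big). \tag{27}
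$$

Equations (19), (24) and (27) now combine to give

$$
(\partial_s+\mathcal G)f(X)\le f'\big[g\,r+p\,g\bar A-D-\omega\Gamma\big]\le g\,r f'+g\bar A\le g\,r f+2g.
$$

Therefore the function

$$
h=C\,e^{g\int_0^\tau r}\,\big[f(X)+2g\tau\big],\qquad C=p\,e^{1+2bp}(1+2nN)^p, \tag{28}
$$

is admissible.

At the final time, $X=n|\delta|^2/2\le2nN$. Restricting the integral (25) to $u\le1/(1+X)$ gives

$$
f\ge f'\ge\frac{e^{X-2bp-1}}{p\,(1+X)^p}.
$$

Hence $h(t,z)\ge e^X=\|\hat\Lambda(z)\|_1$.

At the initial time, we use $f'\le e^X/p$, which implies $f\le e^X/p$. Equation (22) then gives

$$
\langle y_0|x_0\rangle\,h(0,z_0)\le C\,e^{m/4}\,(1/p+2gt).
$$

Since $2p=m$, the right side equals the $Z$ of Eq. (11). Inserting the two endpoint bounds into Eq. (6) completes the proof of Result 3.

### D. Estimation of the time-step error

All our gauges obey $|\partial_\mu\ln h|\le2n$, because $|v_j|\le2$ and $f'\le f$. The nonlinear and gauge parts of $F_\mu$ together have modulus at most $3g(1-z_\mu^2)$. On the cube we also have $\pm(Mx)_j\ge-(\kappa_1+2\gamma)(1\mp x_j)$, and likewise for $y$. Hence

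$$
1\mp\tilde z_\mu\ge(1\mp z_\mu)(1-\lambda\Delta)\ge0 .
$$

The new coordinate $z'_\mu$ is a convex combination of $\tilde z_\mu$ and $\xi_\mu$, so $z'\in\mathcal C$. The sample bounds used only $V\le0$ and the endpoint values of $h$, and are unchanged.

For the bias we need derivative bounds on $w=\Phi/h$. At the final time $|\Phi|\le h$. By Eq. (17) and $V\le0$, this holds at all earlier times. The same argument with $\hat O=1$ gives $h\ge1$.

For complex $z$ with all $|z_\mu|\le2$, the analytically continued kernel obeys

$$
|\Phi|\le\|\hat\Lambda\|_1\le e^{n(|x|^2+|y|^2)}\le e^{8nN}.
$$

Fix $s$ and $z\in\mathcal C$. Choose a box in $\mathcal C$ of side $\ell=1/(2+4nN)$ that contains $z$. On this box $h\le e\,h(s,z)$. By Cauchy's estimate, the Taylor polynomial of $\Phi$ about $z$ of total degree $d=4+\lceil12nN\rceil$ differs from $\Phi$ on the box by at most $e^{8nN}2^{-d}\le1$. The polynomial is therefore bounded there by $(e+1)h(s,z)$.

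Markov's inequality [21] states that, on an interval of length $\ell$, differentiation increases the supremum of the modulus of a polynomial of degree at most $d$ by at most a factor $2d^2/\ell$. Applying it along each axis gives

$$
|\partial^k\Phi(s,z)|\le(e+1)\,(2d^2/\ell)^k\,h(s,z) \tag{29}
$$

for every spatial derivative $\partial^k$ of order $k\le4$. Time derivatives follow from $\partial_s\Phi=-\mathcal G\Phi$.

Measure time in units of $1/\lambda$. Each derivative of $h$ of fixed order, divided by $h$, is bounded by a polynomial in $n$, $N$ and $\ln Z$. For Eq. (28) this follows from $f^{(k)}\le f$, from $2bp\le\ln Z$, and from $1/f(0)\le p+2bp$, which is a consequence of Eq. (26) at $X=0$. For the other gauges it is immediate. Thus $V$, $\partial_sw$, $\partial_s^2w$, $\partial_s\partial_\mu w$ and the spatial derivatives of $w$ up to third order all have polynomial bounds.

The increment in Eq. (14) has mean $\Delta F$ and components of size $O(\sqrt{\lambda\Delta})$. Its covariance is diagonal, with entries $\kappa_2\Delta(1-z_\mu^2)+O(\lambda^2\Delta^2)$. Taylor's theorem and Eq. (17) give

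$$
\big|e^{\Delta V(s,z)}\,\mathbb E\,w(s+\Delta,z')-w(s,z)\big|\le P\,(\lambda\Delta)^{3/2}.
$$

We sum these errors over the $t/\Delta$ steps, using that the accumulated exponential weights are at most one. Multiplying by $\langle y_0|x_0\rangle h(0,z_0)\le Z$ proves Result 4.

### E. Exactness and cost of the particle sampler

At any stage, let $\Theta$ record two things. The first is the list of locations $\mu_1,\dots,\mu_J$ of the current particles. The second is the function that maps their signs to $\Xi$, averaged over the signs of removed particles. Let $\Psi$ be the extension of this function that is affine in each argument, and set

$$
\mathcal H(z,\Theta)=\Psi(z_{\mu_1},\dots,z_{\mu_J}).
$$

This is the mean output when the current particles carry independent signs with means $z_{\mu_i}$.

Consider particle $i$ in layer $x$ at site $j$. The four moves change $\mathcal H$ as follows.

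1. A hop changes it by $(x_{j\pm1}-x_j)\,\partial_i\Psi$.
2. A removal changes it by $-x_j\,\partial_i\Psi$.
3. A split changes it by $\frac12(1-x_j^2)y_j\,\partial_i\Psi$, because the majority of three signs is $(\xi_1+\xi_2+\xi_3-\xi_1\xi_2\xi_3)/2$.
4. A merger with particle $i'$ changes it by $(1-x_j^2)\,\partial_i\partial_{i'}\Psi$, because a squared sign equals one.

Layer $y$ is symmetric. Multiplying by the rates and summing reproduces $\mathcal G\mathcal H$ term by term, so the two generators agree on $\mathcal H$. Both expressions are $O(J^2)$, and $J$ is dominated by a pure branching process with finite moments. For independent copies of the two processes, $\mathbb E\,\mathcal H(z_s,\Theta_{t-s})$ is therefore constant in $s$ [19, Sec. 4.4]. Comparing $s=0$ with $s=t$ proves the identity in Result 5.

Let $J_j$ be the number of particles at site $j$ in both layers, and let $u_j=\mathbb E J_j$. At least $J_j^2/4-J_j/2$ pairs at that site share a layer. Jensen's inequality gives

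$$
\dot u_j\le-\tfrac12(Lu)_j+\big(4g+\tfrac{\kappa_2}2\big)u_j-\tfrac{\kappa_2}4u_j^2 .
$$

By the maximum principle, $u_j\le u_*=\max(l,16n+2)$ at all times.

Ignoring mergers and removals gives the second bound $u(s)\le e^{4gs}e^{-sL/2}u(0)$. For a symmetric random walk of total jump rate $\gamma$, the exponential of the displacement has mean $e^{\gamma s(\cosh1-1)}\le e^{\gamma s}$. Its displacement therefore exceeds $\varrho$ in modulus with probability at most $2e^{\gamma s-\varrho}$.

Take $\varrho=(4g+\gamma)t$. On average, at most $2l$ particles lie farther than $\varrho$ from all starting sites. The mean population up to time $t$ is thus at most $l[(2\varrho+1)u_*+2]$. Each particle hops, splits or is removed at total rate $\gamma+2g+\kappa_1/2$. The number of mergers is at most $l$ plus twice the number of splits. Integrating over time gives Eq. (15).

## Data Availability

No simulations were run. The numerical values quoted are evaluations of the formulas in the text.
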